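# A short proof of the archimedean homological branching laws for (GL(n+1), GL(n))

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu and Zhang proved Prasad's Euler–Poincaré formula and Ext-vanishing conjecture for (GL(n+1), GL(n)) over ℝ and ℂ by developing an archimedean Bernstein–Zelevinsky theory. We give a short proof of both results that uses no derivatives, no Bernstein–Zelevinsky filtration, and no Hausdorffness or comparison theorem for Jacquet modules. Both results follow from one stronger statement: the Schwartz homology of any pair of standard modules is one-dimensional and concentrated in degree zero.

## 1. Introduction

Let $F=\mathbb R$ or $\mathbb C$. Put $G_n=\mathrm{GL}_n(F)$, and embed it in $G_{n+1}$ by $g\mapsto\mathrm{diag}(g,1)$. Write $\otimes$ for the completed projective tensor product and $H_*(G,-)$ for Schwartz homology [CS]. Let $\mathrm{Wh}(\pi)$ be the dimension of the space of continuous Whittaker functionals on $\pi$.

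We reprove the following theorem in full.

**Theorem A** (Wu–Zhang [WZ, Theorems 1.5 and 1.6]). *Let $\pi$ and $\tau$ be Casselman–Wallach representations of $G_{n+1}$ and $G_n$.*

1. *The spaces $\mathrm{Ext}^i_{G_n}(\pi\otimes\tau^\vee,\mathbb C)$ are finite-dimensional and vanish for large $i$. Moreover,*
$$\sum_i(-1)^i\dim \mathrm{Ext}^i_{G_n}(\pi\otimes\tau^\vee,\mathbb C)=\mathrm{Wh}(\pi)\,\mathrm{Wh}(\tau).$$
2. *If $\pi$ and $\tau$ are irreducible and generic, these spaces vanish for all $i>0$.*

We deduce it from the following result.

**Theorem B.** *Let $\pi$ and $\tau$ be standard modules of $G_{n+1}$ and $G_n$, possibly reducible. Then $H_0(G_n,\pi\otimes\tau)\cong\mathbb C$, and $H_i(G_n,\pi\otimes\tau)=0$ for $i>0$.*

### Previous work

Over $p$-adic fields, the Euler–Poincaré formula is due to Prasad [Pr], and the vanishing theorem to Chan and Savin [CSa]. Chan [Ch] proved the $p$-adic analogue of Theorem B. Over ℝ and ℂ, he proved its Fourier–Jacobi version in degree zero for standard principal series, using the Liu–Sun multiplicity one theorem.

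The only earlier proof of Theorem A that I know is that of [WZ].

* Part (1) is deduced there from an archimedean Bernstein–Zelevinsky filtration and the Casselman–Wallach property of the Jacquet homology $H_i(\mathfrak u,\pi)$. That property requires a second spectral filtration, the Casselman–Jacquet functor, and a topological analogue of category $\mathcal O$.
* Part (2) uses the Bernstein–Zelevinsky filtration, its opposite, and a three-stage analysis of linked characters and discrete series.

Xiao and Yu [XY], building on [CWYZ] and on work of Wu and Yu, have since proved Casselman's comparison conjecture. They also report a different proof by Xue. The comparison conjecture contains the Casselman–Wallach property, so it supplies one of the inputs above.

### What is new

Our proof uses neither these filtrations nor the Casselman–Wallach property. It has three steps.

1. Orbits on projective space give a vanishing criterion in terms of a single exponent (§3).
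2. The criterion lets us replace an inducing character or discrete series by copies of one fixed unitary character (§4).
3. If we compare the *lower* exponents of one representation with the *upper* exponents of the other, such a replacement is always possible. One induction then treats characters and discrete series together (§5).

Every term that we discard has zero homology in all degrees. Consequently we never need to know that a Jacquet module is Hausdorff or of finite length.

To my knowledge, the higher vanishing in Theorem B is new for reducible standard modules. The structural theorems of [WZ] on filtrations and derivatives are bypassed here, not reproved.

Several ideas are borrowed. Substituting an inducing factor, and using transpose-inverse symmetry, go back to [MW], [CSa] and [Ch]. The passage between Bessel and Fourier–Jacobi models appears in [Ch] and, for archimedean parameters in general position, in [CC]. The use of Borel's lemma with Schwartz homology follows [CS] and [Xu]. A period-two dimension shift like the one in Proposition 3 occurs in [CG].

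## 2. Standard facts

Representations are smooth nuclear Fréchet representations of moderate growth of almost linear Nash groups. Lie algebras are complexified. Isomorphisms between homology groups are isomorphisms of abstract graded vector spaces.

Let $|\cdot|$ be the normalized absolute value of $F$, and put $\nu=|\det|$. For a group $H$, let $\Delta_H(h)$ be the absolute value of the real determinant of $\mathrm{Ad}(h)$. Write $\mathrm{ind}$ for unnormalized Schwartz induction. Normalized induction from a block upper triangular parabolic $P$ is
$$\sigma\times\pi=\mathrm{ind}_P^{G_n}\big((\sigma\boxtimes\pi)\Delta_P^{1/2}\big).$$

### Schwartz homology

**(H1)** Let $K$ be a maximal compact subgroup of $G$. Then $H_*(G,V)$ is computed by the finite complex $(\Lambda^\bullet(\mathfrak g/\mathfrak k)\otimes V)_K$. Short exact sequences give long exact sequences [CS, Theorem 7.7, Corollary 7.8]. Averaging identifies $K$-coinvariants with $K$-invariants, and shows that this functor is exact.

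**(H2)** Schwartz induction is exact and transitive. It satisfies
$$(\mathrm{ind}_H^G V)\otimes W\cong\mathrm{ind}_H^G(V\otimes W),\qquad H_*(G,\mathrm{ind}_H^GV)\cong H_*(H,V\Delta_G\Delta_H^{-1}).$$
See [CS, §7], in particular Proposition 7.4 and Theorem 7.5.

**(H3)** (Borel's lemma [CS, Propositions 8.2 and 8.3].) Let $\mathcal E$ be a tempered $G$-bundle on a Nash manifold $X$, and let $Z$ be a closed $G$-stable Nash submanifold, with complexified conormal bundle $N^*$. The quotient of spaces of Schwartz sections $\mathcal S(X,\mathcal E)/\mathcal S(X\setminus Z,\mathcal E)$ has a complete filtration with graded pieces
$$\mathcal S(Z,\mathcal E\otimes\mathrm{Sym}^kN^*),\qquad k\ge0.$$
Here a *complete filtration* of $V$ is a chain of closed subrepresentations $V=V_0\supset V_1\supset\cdots$ with $V=\varprojlim V/V_k$.

We also use that $\otimes$ is exact on nuclear Fréchet spaces [CHM, Appendix A] and commutes with limits of surjective towers.

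**Lemma 1.**

(i) *If $V$ has a complete filtration and $H_*(G,(V_k/V_{k+1})\otimes W)=0$ for all $k$, then $H_*(G,V\otimes W)=0$.*

(ii) *Let $S$ be a connected normal Nash subgroup of $G$ with no nontrivial compact subgroup. Suppose that $V|_S\cong M\otimes W$, where $S$ acts trivially on $W$ and $H_*(\mathfrak s,M)=0$. Then $H_*(G,V)=0$.*

*Proof.* (i) By the long exact sequence, the complexes (H1) of the representations $(V/V_k)\otimes W$ are exact. They form a surjective tower, so their limit is exact by Mittag-Leffler. This limit is the complex of $V\otimes W$.

(ii) The exact complex $\Lambda^\bullet\mathfrak s\otimes M$ stays exact after tensoring with $W$. Filter the complex (H1) by the number of exterior factors outside $\mathfrak s$. This finite Hochschild–Serre filtration has graded pieces
$$\big(\Lambda^p(\mathfrak g/(\mathfrak k+\mathfrak s))\otimes\Lambda^\bullet\mathfrak s\otimes V\big)_K,$$
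which are exact. ∎

### Representations of $G_n$

A *block* is a character of $G_1$ or, when $F=\mathbb R$, an irreducible essentially square-integrable representation of $G_2$. Each block has an upper exponent $a$ and a lower exponent $b$.

For a character $\chi$, define $e(\chi)\in\mathbb C$ by $\chi(t)=|t|^{e(\chi)}$ for $t>0$. Put $a(\chi)=b(\chi)=e(\chi)$. The exponents of the remaining blocks are given by the first of the following classical facts.

**(R1)** [JL, §5] Let $F=\mathbb R$, and suppose that $\alpha\beta^{-1}(t)=t^k\,\mathrm{sgn}(t)$ for an integer $k\ge1$. There are exact sequences
$$0\to E\to\beta\times\alpha\to D\to0,\qquad 0\to D\to\alpha\times\beta\to E\to0,\tag{1}$$
where $D$ is a block and $E$ is irreducible of dimension $k$. All blocks and all irreducible finite-dimensional representations of $G_2$ arise in this way. Put
$$a(D)=e(\alpha),\qquad b(D)=b(E)=e(\beta)=a(D)-k.$$
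For $t>0$, the eigenvalues of $\mathrm{diag}(t,1)$ on $E$ are $t^{b(E)+1/2+j}$, with $0\le j<k$.

**(R2)** (Speh; see [Mo, Theorem 10b], and [JL, §6] for $F=\mathbb C$.) A product of two blocks $\delta\times\delta'$ can be reducible only if $a(\delta)-a(\delta')$ and $b(\delta)-b(\delta')$ are nonzero real numbers of the same sign. If it is irreducible, then $\delta\times\delta'\cong\delta'\times\delta$.

A *standard module* is a product of blocks $\delta_1\times\dots\times\delta_r$ in which $\mathrm{Re}(a(\delta_j)+b(\delta_j))$ is nonincreasing. The empty product is the representation $\mathbb C$ of the trivial group $G_0$.

The last two facts are used only to deduce Theorem A from Theorem B.

**(R3)** (Langlands classification [BW, IV.4].) Each irreducible representation is a quotient of a standard module in which it occurs once. All other composition factors have strictly smaller Langlands exponent. Only finitely many irreducible representations have a given infinitesimal character.

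**(R4)** $\mathrm{Wh}$ is additive in short exact sequences [CHM, Theorem 8.2] and equals $1$ on every product of blocks [Wa, Chapter 15]. Irreducible generic representations are standard modules [Vo, Theorem 6.2].

### Two homology groups

Let $\omega_n$ be the representation of $G_n$ on Schwartz functions of row vectors given by
$$(g\phi)(\xi)=\nu(g)^{1/2}\phi(\xi g).$$
The Fourier transform identifies it with the representation on Schwartz functions of column vectors given by $(g\phi)(v)=\nu(g)^{-1/2}\phi(g^{-1}v)$.

For a representation $\tau$ of $G_n$, put
$$B(\pi,\tau)=H_*(G_n,\pi\otimes\tau),\qquad J(\pi,\tau)=H_*(G_n,\pi\otimes\tau\otimes\omega_n).$$
Here $\pi$ is a representation of $G_{n+1}$ in the first case and of $G_n$ in the second.

Let $\theta(g)={}^tg^{-1}$. The two models of $\omega_n$ show that $\omega_n^\theta\cong\omega_n$. Hence
$$J(\pi,\tau)\cong J(\tau,\pi)\cong J(\tau^\theta,\pi^\theta).\tag{2}$$
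We have $(\sigma\times\pi)^\theta\cong\pi^\theta\times\sigma^\theta$. For a block $\delta$, we have $a(\delta^\theta)=-b(\delta)$ and $b(\delta^\theta)=-a(\delta)$. In particular, $\theta$ preserves standard modules.

### The projective model

Let $\chi$ be a character and $V$ a representation of $G_{n-1}$. Then $\chi\times V$ is the space of sections of a tempered bundle on $\mathbb P(F^n)$. Suppose that $g$ stabilizes a line $\ell$, acting by $t$ on $\ell$ and by $h$ on $F^n/\ell$. Then $g$ acts on the fibre at $\ell$ by
$$\chi(t)\,|t|^{(n-1)/2}\,\nu(h)^{-1/2}\,V(h).\tag{3}$$

## 3. A vanishing criterion

Put $\Omega=\mathbb C\setminus(-\infty,0]$. This set omits $0$ and is stable under adding nonnegative real numbers.

Let $S_d\subset G_d$ be the group of matrices that differ from the identity only in the first row and have positive real $(1,1)$ entry. Denote that entry by $t$.

**Lemma 2.** *If $\delta$ is a block of $G_d$ and $z+a(\delta)\in\Omega$, then*
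$$H_*\big(\mathfrak s_d,\ \delta\otimes|t|^{z-(d-1)/2}\big)=0.$$

*Proof.* For $d=1$, the coefficient module is a nontrivial character of $\mathbb R_{>0}$, so its homology vanishes.

Let $d=2$, and let $\delta=D$ be as in (1), with exponents $a$ and $b=a-k$. Write $\mathfrak s_2=\mathbb CX\ltimes\mathfrak n$, where $X=\mathrm{diag}(1,0)$. The $\mathfrak s_2$-homology of a module vanishes if $X$ acts bijectively on its $\mathfrak n$-homology. This applies to the character $t^w$ for $w\in\Omega$, since $X$ then acts by $w$ in degree $0$ and by $w+1$ in degree $1$.

The group $S_2$ has two orbits on $\mathbb P^1(\mathbb R)$: an affine line and a point. By Borel's lemma,
$$0\to\mathcal S(\mathbb R)\to\beta\times\alpha\to\mathbb C[[y]]\to0.$$
By (3), the element $\left(\begin{smallmatrix}t&x\\0&1\end{smallmatrix}\right)$ sends $\phi(v)\in\mathcal S(\mathbb R)$ to $t^{a-1/2}\phi((v-x)/t)$. Also, $\mathrm{diag}(t,1)$ multiplies $y^j$ by $t^{b+1/2+j}$.

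The algebra $\mathfrak n$ acts nilpotently on $E$ and injectively on $\mathcal S(\mathbb R)$. So $E$ embeds in $\mathbb C[[y]]$. Comparing eigenvalues shows that its image is spanned by $1,y,\dots,y^{k-1}$. The preimage of $y^k\mathbb C[[y]]$ is therefore a closed $S_2$-stable complement to $E$, and we obtain
$$0\to\mathcal S(\mathbb R)\to D\to y^k\mathbb C[[y]]\to0.$$

Twist this sequence by $t^{z-1/2}$. The quotient has a complete filtration by the characters $t^{z+a+j}$, $j\ge0$. Its homology vanishes by Lemma 1(i).

On the subspace, $\mathfrak n$ acts by differentiation. Its $\mathfrak n$-homology is thus $\mathbb C$ in degree zero, via $\phi\mapsto\int\phi$. There $X$ acts by $z+a\ne0$, so the homology of the subspace vanishes too. ∎

For a product of blocks $\tau=\delta_1\times\dots\times\delta_r$ on $G_n$, in any order, put
$$\Omega_\tau=\{z\in\mathbb C:\ z+a(\delta_j)\in\Omega\text{ for all }j\}.$$
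This set is also stable under adding nonnegative real numbers. Call a representation $\Pi$ of $G_n$ *negligible* (for $\tau$) if $H_*(G_n,\Pi\otimes\tau)=0$.

**Proposition 3.**

(i) *If $e(\chi)\in\Omega_\tau$, then $\chi\times V$ is negligible for every representation $V$ of $G_{n-1}$.*

(ii) *If $E$ is as in (1) and $b(E)\in\Omega_\tau$, then $E\times V$ is negligible for every representation $V$ of $G_{n-2}$.*

*Proof.* (i) Put $\delta=\delta_1\boxtimes\dots\boxtimes\delta_r$. Let $Q$ be the parabolic from which $\tau$ is induced, and let $0=W_0\subset\dots\subset W_r=F^n$ be its flag. By (H2), we must show that
$$H_*\big(Q,(\chi\times V)\otimes\delta\Delta_Q^{-1/2}\big)=0.$$

The $Q$-orbits on $\mathbb P(F^n)$ are the sets $\mathbb P(W_j)\setminus\mathbb P(W_{j-1})$. Fix $j$, and put
$$p=\dim W_{j-1},\qquad d=\dim W_j-p,\qquad q=n-p-d.$$
The $j$-th orbit contains the line $\ell=Fe_{p+1}$. Its normal space there is $\mathrm{Hom}_F(\ell,F^n/W_j)$. Let $Q_\ell$ be the stabilizer of $\ell$ in $Q$, and let $\mathcal E_\ell$ be the fibre (3).

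Apply (H3) to the orbits in turn. By Lemma 1(i) and (H2), it suffices to prove, for all $j$ and all $k\ge0$, that
$$H_*\big(Q_\ell,\ \mathcal E_\ell\otimes\mathrm{Sym}^kN_\ell^*\otimes\delta\,\Delta_Q^{1/2}\Delta_{Q_\ell}^{-1}\big)=0.\tag{4}$$

Let $S\subset Q_\ell$ consist of the elements that act on $\ell$ by a positive real scalar $t$ and act trivially on $F^n/\ell$. This is a normal subgroup. Its elements differ from the identity only in row $p+1$, so $S\cong S_{d+q}$. It acts on the factors in (4) as follows:

* on $\mathcal E_\ell$, by the scalar $|t|^{e(\chi)+(n-1)/2}$;
* on $\mathrm{Sym}^kN_\ell^*$, by the scalar $t^k$;
* on $\Delta_Q$ by $|t|^{q-p}$, and on $\Delta_{Q_\ell}$ by $|t|^{d-1+q}$;
* on $\delta$, through the action of its quotient $S_d$ on $\delta_j$.

The powers of $|t|$ combine by the identity
$$\frac{n-1}2+\frac{q-p}2-(d-1+q)=-\frac{d-1}2.$$
So the coefficient module in (4), restricted to $S$, is the tensor product of a trivial representation with
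$$M=\delta_j\otimes|t|^{z-(d-1)/2},\qquad z=e(\chi)+k/[F:\mathbb R]\in\Omega_\tau.$$

The kernel $\mathfrak u$ of $\mathfrak s\to\mathfrak s_d$ is abelian and acts trivially on $M$. The group $S$ acts on $\mathfrak u$ by the scalar $t$. Hence $H_i(\mathfrak u,M)=\Lambda^i\mathfrak u\otimes M$ is a finite sum of copies of $M\otimes t^i$, whose $\mathfrak s_d$-homology vanishes by Lemma 2. The algebraic Hochschild–Serre spectral sequence gives $H_*(\mathfrak s,M)=0$. Lemma 1(ii) now gives (4).

(ii) By (i), both $\alpha\times\beta\times V$ and $\beta\times\alpha\times V$ are negligible. The two sequences (1) therefore give
$$H_i(G_n,(E\times V)\otimes\tau)\cong H_{i+1}(G_n,(D\times V)\otimes\tau)\cong H_{i+2}(G_n,(E\times V)\otimes\tau).$$
These groups vanish for large $i$ by (H1), and hence for all $i$. ∎

## 4. Removing and replacing a factor

**Proposition 4.** *Let $\tau$ be a product of blocks on $G_n$, with $n\geq 1$. Let $\chi$ be a character with $e(\chi)+\frac12\in\Omega_\tau$. Then:*

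(a) *$B(\chi\times\pi,\tau)\cong J(\pi,\tau)$ for every representation $\pi$ of $G_n$;*

(b) *$J(\chi\times\pi,\tau)\cong B(\tau,\pi)$ for every representation $\pi$ of $G_{n-1}$.*

*If $E$ is as in (1) and $b(E)+\frac12\in\Omega_\tau$, then:*

(c) *$J(E\times\pi,\tau)=0$ for every representation $\pi$ of $G_{n-2}$.*

*Proof.* (a) Decompose $\mathbb P(F^{n+1})=F^n\sqcup\mathbb P(F^n)$. Trivialize the bundle of $\chi\times\pi$ over $F^n$ by translations. By (3), its Schwartz sections there form the $G_n$-representation $\pi\otimes\omega_n$, with $\omega_n$ in the column model.

By (H3) and (3), the quotient has a complete filtration whose graded pieces are finite sums of representations
$$\chi\nu^{1/2}\mu\times\pi|_{G_{n-1}},\qquad \mu(t)=t^i\bar t^{\,j},\quad i,j\ge0.$$
Since $e(\mu)\ge0$, these are negligible by Proposition 3(i). Lemma 1(i) and the long exact sequence prove (a).

(b), (c) Let $(\sigma,d)$ be $(\chi,1)$ or $(E,2)$, respectively. Let $P$ be the parabolic of type $(d,n-d)$. For a representation $Y$ of $P$, put
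$$I(Y)=\mathrm{ind}_P^{G_n}\big((\sigma\boxtimes\pi)\Delta_P^{1/2}\otimes Y\big).$$
By (H2),
$$H_*(G_n,I(Y)\otimes\tau)\cong H_*\big(P,\ Y\otimes(\sigma\boxtimes\pi)\Delta_P^{-1/2}\otimes\tau\big).\tag{5}$$
For $Y=\omega_n$, this is $J(\sigma\times\pi,\tau)$.

Write row vectors as $(\xi',\xi'')\in F^d\times F^{n-d}$. Let $\omega^\circ\subset\omega_n$ be the $P$-subrepresentation of Schwartz functions on the open set $\{\xi'\ne0\}$.

*The closed set contributes nothing.* Taylor expansion in $\xi'$ gives a complete filtration of $\omega_n/\omega^\circ$, with graded pieces
$$Y_k=\nu^{1/2}\mathrm{Pol}^k\boxtimes\omega_{n-d}.$$
Here $\mathrm{Pol}^k$ is the space of complex-valued homogeneous polynomials of degree $k$ on the real vector space $F^d$, and $g\in G_d$ sends $f(\xi')$ to $f(\xi'g)$. Thus
$$I(Y_k)=(\sigma\nu^{1/2}\otimes\mathrm{Pol}^k)\times(\pi\otimes\omega_{n-d}).$$
Scaling the first coordinate by $t>0$ acts on $\mathrm{Pol}^k$ by nonnegative integer powers of $t$. Hence every composition factor $\sigma'$ of $\sigma\nu^{1/2}\otimes\mathrm{Pol}^k$ satisfies
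$$b(\sigma')\in b(\sigma)+\tfrac12+\mathbb R_{\ge0}\subset\Omega_\tau.$$
For $d=2$, this uses the eigenvalues listed in (R1). By Proposition 3, each $I(Y_k)$ is negligible. Applying Lemma 1(i) to the right side of (5), we obtain
$$J(\sigma\times\pi,\tau)\cong H_*(G_n,I(\omega^\circ)\otimes\tau).$$

*The open set.* The set $\{\xi'\neq0\}$ is the $P$-orbit of the $d$-th coordinate row vector. Let $R$ be the stabilizer of that vector. Then $\omega^\circ=\mathrm{ind}_R^P\nu^{1/2}$, so
$$I(\omega^\circ)=\mathrm{ind}_R^{G_n}\big((\sigma\boxtimes\pi)\Delta_P^{1/2}\nu^{1/2}\big).$$

If $d=1$, then $R=\{\mathrm{diag}(1,h)\}$ is conjugate to $G_{n-1}$, and $\Delta_P^{1/2}\nu^{1/2}$ is trivial on $R$. Now (H2) gives (b).

If $d=2$, then
$$R=\left\{\begin{pmatrix}t&*&*\\0&1&0\\0&0&h\end{pmatrix}\right\},\qquad \Delta_P^{1/2}\nu^{1/2}\big|_R=|t|^{(n-1)/2}\nu(h)^{-1/2}.$$
This character is the normalizing factor for the parabolic of type $(1,n-1)$, which contains $R$. By (R1), $E|_R$ has a finite filtration by characters $\mu(t)$ with
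$$e(\mu)\in b(E)+\tfrac12+\mathbb Z_{\ge0}\subset\Omega_\tau.$$
Inducing in stages, we see that $I(\omega^\circ)$ has a finite filtration by the representations $\mu\times\mathrm{ind}_{G_{n-2}}^{G_{n-1}}\pi$. These are negligible by Proposition 3(i), which proves (c). ∎

For a character $\eta$, write $\eta^{[k]}=\eta\times\dots\times\eta$, with $k$ factors.

**Corollary 5.** *Let $\tau$ be a product of blocks on $G_n$, let $\delta$ be a block of $G_d$, and let $\eta$ be a character. Suppose that $b(\delta)+\frac12$ and $e(\eta)+\frac12$ lie in $\Omega_\tau$, and that $e(\eta)-b(\delta)\notin\mathbb R$. Then, for every representation $\pi$ of $G_{n-d}$,*
$$J(\delta\times\pi,\tau)\cong J(\eta^{[d]}\times\pi,\tau).$$

*Proof.* For $d=1$, both sides are isomorphic to $B(\tau,\pi)$ by Proposition 4(b).

For $\delta=D$, the second sequence in (1) and Proposition 4(c) give $J(D\times\pi,\tau)\cong J(\alpha\times\beta\times\pi,\tau)$. Using the case $d=1$ twice, and (R2) in between, we get
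$$J(\alpha\times\beta\times\pi,\tau)\cong J(\eta\times\beta\times\pi,\tau)\cong J(\beta\times\eta\times\pi,\tau)\cong J(\eta\times\eta\times\pi,\tau).\qquad∎$$

## 5. Proof of Theorem B

Let $\pi$ and $\tau$ be standard modules. Call $\eta=|\cdot|^{iy}$, with $y\in\mathbb R$, *auxiliary* if $|y|>|\mathrm{Im}\,a(\delta)|$ for every block $\delta$ of $\pi$ or $\tau$. By (R2), such an $\eta$ commutes under $\times$ with all these blocks.

**Proposition 6.** *Let $\pi$ and $\tau$ be standard modules of $G_n$ and $G_m$. Let $\eta$ be auxiliary, and let $N\ge\max(n,m,1)$. Then*
$$J\big(\pi\times\eta^{[N-n]},\ \tau\times\eta^{[N-m]}\big)$$
*is $\mathbb C$, concentrated in degree zero.*

*Proof.* We induct on the total number of blocks of $\pi$ and $\tau$.

Suppose first that there are none. Since $\frac12+2iy\in\Omega$, parts (b) and (a) of Proposition 4 apply alternately and give
$$J(\eta^{[N]},\eta^{[N]})\cong B(\eta^{[N]},\eta^{[N-1]})\cong J(\eta^{[N-1]},\eta^{[N-1]})\cong\dots\cong B(\eta,\mathbb C).$$
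The last term is $H_*(G_0,\mathbb C)=\mathbb C$.

Now suppose that there is at least one block. By (2), the group to be computed is unchanged if we replace $(\pi,\tau,\eta)$ by $(\tau^\theta,\pi^\theta,\eta^{-1})$. When both $\pi$ and $\tau$ have blocks, this replacement changes the sign of
$$\max_{\delta\text{ in }\pi}\mathrm{Re}\,b(\delta)+\min_{\delta'\text{ in }\tau}\mathrm{Re}\,a(\delta').$$
We may therefore assume that $\pi$ has a block, and that the leftmost block $\delta$ of $\pi$ with maximal $\mathrm{Re}\,b(\delta)$ satisfies
$$\mathrm{Re}\big(b(\delta)+a(\delta')\big)\ge0\quad\text{for every block }\delta'\text{ of }\tau.\tag{6}$$

We first move $\delta$ to the front. A block $\gamma$ to its left has $\mathrm{Re}\,b(\gamma)<\mathrm{Re}\,b(\delta)$. Since $\pi$ is standard, this forces $\mathrm{Re}\,a(\gamma)>\mathrm{Re}\,a(\delta)$. So $\gamma$ and $\delta$ commute by (R2). Hence $\pi\cong\delta\times\pi_1$, where $\pi_1$ is the standard module obtained by deleting $\delta$.

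Put $\widetilde\tau=\tau\times\eta^{[N-m]}$, and let $\delta'$ run over the blocks of $\tau$. Then:

* $b(\delta)+\frac12+a(\delta')$ has positive real part by (6), and so does $iy+\frac12+iy$;
* $b(\delta)+\frac12+iy$ and $iy+\frac12+a(\delta')$ are not real, since $\eta$ is auxiliary.

Thus $b(\delta)+\frac12$ and $e(\eta)+\frac12$ lie in $\Omega_{\widetilde\tau}$. Also $e(\eta)-b(\delta)\notin\mathbb R$.

Let $\delta$ be a representation of $G_d$. By Corollary 5, we may replace it by $\eta^{[d]}$. Moving these characters to the right gives
$$J\big(\pi\times\eta^{[N-n]},\widetilde\tau\big)\cong J\big(\pi_1\times\eta^{[N-n+d]},\widetilde\tau\big).$$
The pair $(\pi_1,\tau)$ has one block fewer, so the induction hypothesis applies. ∎

*Proof of Theorem B.* Choose an auxiliary character $\eta$. Then $e(\eta)+\frac12\in\Omega_\pi$. Proposition 4(b), applied on $G_{n+1}$, gives
$$B(\pi,\tau)\cong J(\eta\times\tau,\pi)\cong J(\pi,\tau\times\eta).$$
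Now apply Proposition 6 with $N=n+1$. ∎

## 6. Proof of Theorem A

**From homology to Ext.** Let $P_\bullet\to V$ be a strong projective resolution. By definition, $H_*(G,V)$ is the homology of $(P_\bullet)_G$, which is a complex of Fréchet spaces [CS, Theorem 5.9]. The groups $\mathrm{Ext}^*_G(V,\mathbb C)$ are the cohomology of its continuous dual.

If all the homology groups are finite-dimensional, the differentials have closed images by the open mapping theorem. The Hahn–Banach theorem then gives
$$\mathrm{Ext}^i_G(V,\mathbb C)\cong H_i(G,V)^*.\tag{7}$$

**Reduction to standard modules.** Consider a class of Casselman–Wallach representations that contains the standard modules. Suppose that whenever it contains two terms of a short exact sequence, it contains the third. By (R3) and induction on the Langlands exponent within each infinitesimal character, it contains every irreducible representation. It therefore contains every Casselman–Wallach representation.

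As a first application, $\mathrm{Wh}(\tau^\vee)=\mathrm{Wh}(\tau)$ for all $\tau$. Indeed, both sides are additive by (R4). Both equal $1$ on standard modules, because the contragredient of a product of blocks is a product of blocks.

**Part (1).** Call a pair $(\pi,\tau)$ *good* if $B(\pi,\tau)$ is finite-dimensional and has Euler characteristic $\mathrm{Wh}(\pi)\mathrm{Wh}(\tau)$. Pairs of standard modules are good, by Theorem B and (R4).

By (H1) and (R4), goodness has the two-out-of-three property in each variable. Apply the reduction first to $\pi$, with $\tau$ a fixed standard module, and then to $\tau$. This shows that every pair is good. Part (1) follows by applying this to $(\pi,\tau^\vee)$ and using (7).

**Part (2).** If $\pi$ and $\tau$ are irreducible and generic, then so is $\tau^\vee$. By (R4), $\pi$ and $\tau^\vee$ are standard modules. Theorem B and (7) give the vanishing. ∎

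**Two further consequences.** The case $N=n=m$ of Proposition 6 is the Fourier–Jacobi analogue of Theorem B. It extends [Ch, Theorem 1.3] to all standard modules and all degrees.

For irreducible $\pi$ and $\tau$, the representations $\pi$ and $\tau^\vee$ are quotients of standard modules. So Theorem B also recovers the bound $\dim\mathrm{Hom}_{G_n}(\pi,\tau)\le1$ of [AG] and [SZ], which we have not used.
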